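# A short proof of the Gidea–Robinson theorem on transition chains and Aubry–Mather sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gidea and Robinson proved the existence of bi-infinite orbits that follow transition chains of invariant circles in a normally hyperbolic annulus, cross the gaps between the chains, and shadow prescribed Aubry–Mather sets in the gaps. We prove this by following a single path in the annulus and cutting it repeatedly with the intermediate value theorem. No windows, degree theory or connecting theorems are used.

## 1. Statement and context

The hypotheses are (A1)–(A7) of [GR], regrouped.

**(H1)** The $C^2$ diffeomorphism $f:M\to M$ has a 2-normally hyperbolic invariant annulus $\Lambda\simeq\mathbb T\times[0,1]$. Thus $Df^n|E^s$ and $Df^{-n}|E^u$ are $O(\lambda^n)$, and $Df^{\pm n}|T\Lambda$ is $O(\mu^n)$, where $\mu>1$ and $\lambda\mu^2<1$. In coordinates $(\phi,I)$, $f|\Lambda$ is a monotone twist map preserving area, orientation and the boundary components. A homoclinic channel defines a scattering map $S:U^-\to U^+$, a $C^1$ diffeomorphism between open subsets of $\Lambda$. Thus $W^u(x)$ meets $W^s(\Lambda)$ transversally at a point $h(x)\in W^s(Sx)$ that depends continuously on $x\in U^-$.

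A *circle* is an essential invariant closed curve in $\Lambda$. By Birkhoff's theorem it is a Lipschitz graph. A *zone* is the open region between distinct circles $T\le T'$ with no other circle between them. It is a *Birkhoff zone* if $T\cap T'=\emptyset$. It is a *resonance* if $T$ and $T'$ are the lower and upper separatrices of a hyperbolic periodic orbit.

**(H2)** The circles $(T_i)_{i\in\mathbb Z}$ are divided into chains $T_{i_k+1},\dots,T_{i_{k+1}}$. Each chain has two end circles and at least two *inner* circles. Within a chain, $S(T_i)$ crosses $T_{i+1}$ at a point $Sx_i$: every arc of $T_i$ around $x_i$ has points that $S$ sends strictly to each side of $T_{i+1}$. Each inner circle is topologically transitive and is a $C^0$ limit, from both sides, of circles disjoint from it.

**(H3)** The *gap* between $T_{i_k}$ and $T_{i_k+1}$ is of one of two types.

- (A6): It is a Birkhoff zone.
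- (A6′): Its lower boundary is $T_{i_k}$, and it is cut into Birkhoff zones by finitely many disjoint isolated circles and closed resonances in its interior. Each of these circles $\Upsilon$, separatrices included, has a *lobe*. This is a closed disc $D\subset U^-$ on or below $\Upsilon$, bounded by arcs $\alpha\subset\Upsilon$ and $\beta\subset S^{-1}\Upsilon$, with $S(D)$ on or above $\Upsilon$.

**(H4)** In the $k$-th gap we are given Aubry–Mather sets $\Sigma^k_1,\dots,\Sigma^k_{s_k}$. These are minimal compact invariant sets on whose lifts $f$ preserves the order of $\phi$. They need not minimize action.

Extend $\phi$ continuously to a neighbourhood of $\Lambda$. As in [GR, §4], angles along orbit segments are lifted to $\mathbb R$.

**Theorem** ([GR, Theorem 2.1]). *Assume (H1)–(H3) and let $\epsilon_i>0$. There are $z\in M$ and increasing integers $(N_i)_{i\in\mathbb Z}$ with*
$$d(f^{N_i}z,T_i)<\epsilon_i\qquad(i\in\mathbb Z).\tag{1}$$
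*Given also (H4) and positive integers $n^k_s$, we can require that $(N_{i_k},N_{i_k+1})$ contain successive disjoint intervals $J^k_1,\dots,J^k_{s_k}$ of lengths $n^k_s$ such that, for some $w,\bar w\in\Sigma^k_s$,*
$$\phi(f^jw)<\phi(f^jz)<\phi(f^j\bar w)\qquad(j\in J^k_s).\tag{2}$$

Condition (2) says little if the lifts $w,\bar w$ are far apart, so we prove a sharper form. Call a pair $w<\bar w$ in a lifted Aubry–Mather set *admissible* if the set is a periodic orbit or has a point strictly between them.

**Addendum.** *In gaps of type (A6′), let the sets be listed by increasing rotation number. Then one can take $\bar w=w+(8,0)$, whatever $n^k_s$ is. If the rotation number of $\Sigma^k_s$ is not that of a circle, then $(w,\bar w)$ can be any prescribed admissible pair, up to a common time shift.*

**Reading of the hypotheses.** Four points are implicit in the statement in [GR]. I have taken each as it is used in the proof there.

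- The map is invertible (§7).
- Crossings occur at points (§2 and §8.3).
- A chain has at least two inner circles (the tori $T_i,T_j$ chosen at the start of §8.1).
- Gaps have the structure and direction described in (H3) (§6 and §8.2).

Some convention on the length of chains is unavoidable. If a chain could be a single circle, the crossing condition would be void. The product of a horseshoe map with a twist map having two adjacent Birkhoff zones would then be a counterexample. (For such a twist map, take a small-time map of $I^2/2+\cos4\pi\phi$, keep a circle made of one upper and one lower separatrix, and split the other two.) Chains of only two or three circles are treated neither in [GR] nor here.

**Previous work.** Orbits shadowing Aubry–Mather sets in one Birkhoff zone are due to Mather [Ma], with topological versions by Hall [H] and Angenent [A]. Gidea and Robinson joined zones to transition chains in [GR1, GR2], and then proved the theorem above. Their proof is the only one I know of the full statement. It uses the connecting theorems of Birkhoff, Mather and Hall, ghost circles, Pugh–Shub linearization and correctly aligned windows.

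Shorter arguments for diffusion were later given by Gelfreich–Turaev [GT], Gidea–de la Llave–Seara [GLS] and Gidea–Marco [GM], partly building on Moeckel [Mo] and Le Calvez [L]; see also [ADGR]. These produce finite or forward-infinite itineraries, and they do not treat Aubry–Mather sets.

**What is new.** The proof and the Addendum are new. One cutting lemma (Lemma 3) handles entering a zone, shadowing the sets in it, and leaving it. Uniform time bounds then give bi-infinite orbits by compactness.

Several ideas are borrowed. Our walls are Angenent's sub- and supersolutions, and Lemma 3 is a path version of Hall's diagonals. The area argument in Lemma 2 is in the tradition of Birkhoff and [KO, Mo, L]. Following connected sets instead of boxes is familiar from [KY].

Apart from Birkhoff's graph theorem, we use the following classical facts.

- Poincaré's theory of circle maps [KH, Ch. 11]. A transitive circle homeomorphism is conjugate to an irrational rotation. If lifts $g<g'$ have the same rotation number, that number is rational.
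- The Aubry–Mather existence theorem [K]. Every $\omega$ between the boundary rotation numbers is the rotation number of an Aubry–Mather set. In any such set, $|\phi(f^jw)-\phi(w)-j\omega|\le1$.
- The graph transform, whose properties are listed in §2, and the inclination lemma [CW, Sa]. The latter says that a disc of dimension $\dim E^u$, transversal to $W^s(\Lambda)$ at a point of $W^s(p)$, has iterates containing discs $C^1$-asymptotic to the local unstable leaves of $f^np$.

## 2. Reduction to a game in the annulus

Enlarge $\lambda$ and $\mu$ slightly, keeping $\lambda\mu^2<1$, and fix $\kappa$ with $\lambda\mu<\kappa<1/\mu$. A *gate* is a compact set $Q\subset U^-\setminus\partial\Lambda$. A *move through $Q$* transforms a path $\gamma$ in $\Lambda$ as follows.

1. We choose a *duration* $n$, above a threshold fixed in advance.
2. An opponent chooses a path $\tilde\gamma$ in $\Lambda$ with $|\tilde\gamma(s)-f^n\gamma(s)|\le\kappa^n$ for all $s$.
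3. We choose a parameter interval on which $\tilde\gamma$ lies in $Q$. The *outcome* is $S\tilde\gamma$ on that interval. The corresponding points $\gamma(s)$ are the *survivors*.

For families of paths, $\mathcal A\to\mathcal B$ means that we have a strategy, with bounded durations, that turns every path of $\mathcal A$ into a path of $\mathcal B$. Paths may be reversed freely. The lemmas of §§4–5 hold for arbitrary thresholds.

**Proposition 1.** *Given gates $(Q_m)_{m\in\mathbb Z}$, there are thresholds and constants $C_m$ with the following property. Suppose that nonempty families satisfy $\mathcal A_m\to\mathcal A_{m+1}$ through $Q_m$ for all $m$. Then there are $z\in M$, times $t_m$ and points $p_m\in\Lambda$ such that, with $n_m=t_{m+1}-t_m$,*
$$d(f^{t_m+j}z,f^jp_m)\le C_m\lambda^{\min(j,\,n_m-j)}\qquad(0\le j\le n_m).\tag{3}$$
*Here $p_m$ is a survivor of a move of the $m$-th strategy, of duration $n_m$, applied to an outcome of the preceding strategy.*

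*Proof.* **Plaques.** At $p\in\Lambda$ use an exponential chart, the splitting $E^u\oplus E^{cs}$ with $E^{cs}=E^s\oplus T\Lambda$, and an adapted maximum norm. Fix small $R\gg R'>0$. A *plaque at $p$* is the graph of a $C^1$ map of slope at most 1, from the $R$-ball of $E^u$ to $E^{cs}$, that contains a point $q\in W^s_{\rm loc}(p)$ with $|q|\le R'$. The local unstable leaf $W_p$ is a plaque. The standard properties of the graph transform are these [KH, §6.2]:

- The image of a plaque $\Delta$ at $p$ contains a plaque $\Delta_1$ at $fp$, which depends continuously on $(p,\Delta)$.
- The maps $f^{-1}:\Delta_1\to\Delta$ and $f|W^s_{\rm loc}(p)$ contract by $\lambda$.
- Within the charts, $f$ multiplies the distance to the unstable leaf, measured along $E^{cs}$, by at most $\mu$.
- $Df$ uniformly contracts differences between slopes of size at most 1.

Let $\Delta_n$ be the $n$-th transform of $\Delta$, and let $z_0,\dots,z_n$ be an orbit ending in $\Delta_n$. In the chart at $f^jp$ put $q_j=f^jq$ and $\zeta_j=z_j-q_j$. Then $q_j=O(\lambda^j)$ and $\zeta_j=O(\lambda^{n-j})$, so
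$$z_j=O(\lambda^{\min(j,n-j)}).\tag{4}$$
In these charts $f$ is uniformly $C^2$ and fixes 0. Hence
$$\zeta_{j+1}-f(\zeta_j)=f(q_j+\zeta_j)-f(q_j)-f(\zeta_j)+f(0)=O(|q_j||\zeta_j|)=O(\lambda^n).$$
Since $\zeta_0=O(\lambda^n)$, the third property shows that $\zeta_n$, and hence $z_n$, is within $O((\lambda\mu)^n)$ of the unstable leaf. Thus
$$d_{C^0}(\Delta_n,W_{f^np})=O((\lambda\mu)^n).\tag{5}$$
The $C^1$ distance also tends to 0 uniformly. Indeed, corresponding points of the two graphs have nearby backward orbits for any fixed number of steps, and the fourth property applies.

**Excursions.** Let $Q^+$ be a gate containing $Q$ in its interior. By the inclination lemma and compactness there is an integer $a=a(Q)$ with the following property. For $x\in Q^+$, a small disc of $W^u(x)$ around $h(x)$ is mapped by $f^{-a}$ into the interior of $W_{f^{-a}x}$. It is mapped by $f^a$ over a plaque at $f^aSx$, with room to spare in all the inequalities.

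Let $\Delta'$ be a plaque at $f^{-a}x$ that is $C^1$-close to $W_{f^{-a}x}$. The transversal intersection $h(x)$ continues uniquely to a point of $f^a\Delta'\cap W^s(S\tilde x)$, for some $\tilde x$. The stable foliation and $S^{-1}$ are $C^1$, so
$$|\tilde x-x|=O\big(d_{C^0}(\Delta',W_{f^{-a}x})\big).$$
Moreover $f^{2a}\Delta'$ contains a plaque at $f^aS\tilde x$. This plaque and $\tilde x$ depend continuously on $(x,\Delta')$.

**The dynamics as opponent.** Put $a_m=a(Q_m)$. At stage $m$, suppose that $\gamma$ comes with a continuous family of plaques at the points $f^{a_{m-1}}\gamma(s)$. Given our duration $n$, transform these plaques $n-a_{m-1}-a_m$ times. This defines $\tilde x$ wherever $x=f^n\gamma(s)$ lies in $Q_m^+$. Set
$$\tilde\gamma(s)=x+\chi(x)(\tilde x-x),$$
where the cutoff $\chi$ is supported in $Q_m^+$ and equals 1 near $Q_m$.

If the threshold is large, (5) shows that this is a legal reply and that $\tilde\gamma(s)=\tilde x$ wherever $\tilde\gamma(s)\in Q_m$. So the outcome again comes with plaques, and they lie in the images of the old ones under $f^{n-a_{m-1}+a_m}$.

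Start with any path of $\mathcal A_{-K}$, using unstable leaves as plaques, and play until stage $K$. By (4), the orbit of a point of a final plaque satisfies (3) for $|m|<K$. Normalize $t_0=0$. The durations at each stage are bounded independently of $K$, and the points at time 0 lie in a compact set. A diagonal limit as $K\to\infty$ proves the proposition, after doubling $C_m$. ∎

## 3. Crossing a zone

We now work in the lift $\mathbb R\times[0,1]$ and suppress integer translations where this is harmless. Write $\phi_j(z)=\phi(f^jz)$. The *width* of a path is the oscillation of $\phi$ on it.

We may assume that the twist is positive: going up a vertical, $\phi_1$ increases and $\phi_{-1}$ decreases. The symmetry $(\phi,I)\mapsto(-\phi,1-I)$ preserves this, so it suffices to cross zones upward. If $g$ is the lifted map induced on a circle $T$, then
$$\phi_1(z)-g(\phi(z))\ \text{ is positive above $T$ and negative below $T$.}\tag{6}$$

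Disjoint circles $T<T'$ satisfy $\operatorname{rot}T<\operatorname{rot}T'$. Otherwise both numbers equal some $p/q$, and we can choose periodic points on $T$ and $T'$ with respective abscissae $a<a'$. By (6), $f^q-(p,0)$ maps the compact region between the circles over $[a,a']$ onto a proper compact subset of itself. This contradicts area preservation.

Consequently the iterates of a path joining two disjoint circles become arbitrarily wide, uniformly over paths of width at most 1.

Fix a zone $Z$ between $T$ and $T'$. A *descent* is a sequence in $Z$ in which each $z_{j+1}$ lies on the vertical of $fz_j$, at or below $fz_j$. It is *strict* if $z_{j+1}\ne fz_j$ for all $j$. *Ascents* are defined symmetrically. An orbit is both a descent and an ascent.

**Lemma 2.** *For $u,v\in Z$ there is a strict descent from $u$ to a translate of $v$. For fixed $v$, its length can be bounded as $u$ ranges over a compact subset of $Z$. The same holds for ascents.*

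*Proof.* In the coordinates $(\phi_0,\phi_1)$, a strict descent of length $N$ has the form $z_j=(a_j,a_{j+1})$, with open conditions on $a_0,\dots,a_{N+1}$. So for $N\ge2$ its two ends can be perturbed independently.

Work in the annulus. Let $G$ be the set of points reached from $u$ by strict descents of length at least 2. It is nonempty, open and stable under moving down in $Z$. Also $f\overline G\subset\overline G$. By area preservation, the open set $G\setminus f\overline G$ has measure zero, so it is empty and $f\overline G=\overline G$. Adding to $\overline G$ all points on or below $T$ gives a closed invariant set $K=\{I\le\psi(\phi)\}$.

For $z\in K$, take the verticals going down from $f^{\mp1}z$ and apply $f^{\pm1}$. We get two graphs of uniformly bounded slope in $K$, running left and right from $z$ until they reach $I=0$. Hence $\psi$ is Lipschitz. Its graph is invariant, lies between $T$ and $T'$, and differs from $T$. It therefore equals $T'$, so $G$ is dense in $Z$.

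In particular $G$ meets the nonempty open set of points from which $v$ is reached in two strict steps. The bound on the length follows from openness and compactness. Ascents follow by symmetry. ∎

A real sequence $(\ell_j)$ is a *left wall* if every orbit satisfies
$$\phi_{j-1}\ge\ell_{j-1}\ \text{ and }\ \phi_j=\ell_j\quad\Longrightarrow\quad\phi_{j+1}\le\ell_{j+1}.\tag{7}$$
The abscissae of an ascent $(z_j)$ form a left wall. Indeed, by the twist condition, the hypotheses of (7) put the $j$-th point of the orbit at or below $fz_{j-1}$, hence at or below $z_j$. We also allow $\ell\equiv-\infty$.

A path *passes over* $u\in Z$ if it starts on $T$ to the left of $u$, stays on or above $T$, reaches the vertical of $u$, and avoids the vertical segment from $T$ to $u$.

**Lemma 3 (cutting).** *Let $z_0,\dots,z_n$ be a descent with abscissae $r_j$, and let $\ell$ be a left wall with $\ell_j<r_j$. Suppose that $\gamma$ passes over $z_0$ and lies in $\{\phi>\ell_0\}$. Then $\gamma$ has a subpath $\sigma$ such that:*

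- *$\ell_j\le\phi_j\le r_j$ on $\sigma$ for $0\le j\le n$;*
- *$f^n\sigma$ ends on the vertical of $z_n$, at or above $z_n$;*
- *either $\sigma$ starts where $\gamma$ does, or $f^n\sigma$ starts on $\{\phi=\ell_n\}$.*

*Proof.* For $n=0$, stop $\gamma$ when it first reaches $\phi=r_0$.

Suppose that $\sigma$ works for $n$. At its end, $\phi_{n+1}\ge r_{n+1}$. At its start, either we are on $T$ and $\phi_{n+1}\le g(r_n)<r_{n+1}$, or (7) gives $\phi_{n+1}\le\ell_{n+1}$.

Stop $\sigma$ at the first point where $\phi_{n+1}=r_{n+1}$. There $\phi_n\le r_n$, so the $(n+1)$-st image of this point is at or above $fz_n$, hence at or above $z_{n+1}$. Then restart $\sigma$ at the last earlier point where $\phi_{n+1}=\ell_{n+1}$, if there is one. ∎

An *arch over $T$* is a path on or above $T$, with distinct ends on $T$, that avoids the open arc of $T$ between its ends. If $Z$ is a Birkhoff zone or a resonance, every arch, suitably oriented, passes over some point of $Z$.

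For the rest of this section $Z$ is a Birkhoff zone. Let $X$ be a compact subset of the lift, and put $b=\max_X\phi$. A point $z\in X$ is *fast at time $N$* if
$$\phi_N(z)>g^N(b)+1.$$
This is an open condition. By (6), it persists at later times and forces $z$ to lie above $T$.

Given $u\in Z$, Lemma 2 provides a descent from $u$ to an Aubry–Mather set with rotation number in $(\operatorname{rot}T,\operatorname{rot}T')$. (Such sets lie in $Z$ by (6).) Continue this descent along an orbit of the set. Lemma 3 with $\ell\equiv-\infty$ then gives:

**(F)** *For each $u\in Z$ there is $N$ such that every path in $X$ passing over $u$ contains a point that is fast at time $N$.*

Let $\mathcal F(X,N)$ be the family of paths in $X$ that meet $T$ and contain a point that is fast at time $N$.

**Proposition 4.** *Fix $X,N$, a point $y\in T'$ and numbers $\eta,L>0$. Fix finitely many Aubry–Mather sets $\Sigma_s$ with rotation numbers in $(\operatorname{rot}T,\operatorname{rot}T')$, admissible pairs $w^s<\bar w^s$ in them, and lengths $n_s$.*

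*There is a margin $\nu>0$ such that, for every large integer $P$, there is $n>2P$ with the following property. Every $\gamma\in\mathcal F(X,N)$ has a subpath $\sigma\subset\overline Z$ such that:*

(a) *$f^n\sigma$ has width greater than $L$ and ends within $\eta$ of a translate of $y$;*

(b) *during successive subintervals of $[P,n-P]$ of lengths $n_s$, the abscissae of the iterates of $\sigma$ lie between those of the orbits of $w^s$ and $\bar w^s$, with margin $\nu$. Each pair is taken up to a common time shift and translation.*

*Proof.* **A common starting point.** Increase $N$ so that all points of $X\cap T'$ are fast. Then each $\gamma$ has a subpath in $\overline Z$ from $T$ to a fast point. Choose $u\in Z$ with abscissa $g^N(b)+1$, so low that the segment from $T$ to $u$ misses $f^NX$. The $N$-th images of all these subpaths pass over $u$. We restart time there.

**The right wall.** Choose $\omega^-<\omega^+$ in $(\operatorname{rot}T,\operatorname{rot}T')$ and an auxiliary Aubry–Mather set $\Sigma_0$, so that the rotation numbers of $\Sigma_0$ and of all the $\Sigma_s$ lie in $(\omega^-,\omega^+)$. Build a descent from $u$ that, in order,

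1. follows $\Sigma_0$ for $P$ steps;
2. follows the orbit of each $\bar w^s$ for $H_s$ steps, with $H_s$ chosen below;
3. follows $\Sigma_0$ for $P$ steps;
4. ends vertically below $y$, within $\eta$ of it.

Join these stretches by strict descents of bounded length, using Lemma 2. Those leaving the sets $\Sigma_s$, $s\ge1$, are chosen independently of $P$. The abscissae $r_j$ then satisfy
$$(\omega^-+\theta)(j-i)-c\le r_j-r_i\le(\omega^+-\theta)(j-i)+c\qquad(i\le j),\tag{8}$$
with $c,\theta>0$ independent of $P$ and of the $H_s$.

**The left wall.** By Lemma 2 there is a bi-infinite ascent that follows an Aubry–Mather orbit of rotation number $\omega^+$ in the past and one of rotation number $\omega^-$ in the future. Its abscissae form a left wall, the *tent*,
$$\tau_j=\min(\omega^-j,\omega^+j)+O(1).$$

Fix $s\ge1$. Count time from the start of the $s$-th stretch, and write $w_j=\phi_j(w^s)$ and $\bar w_j=\phi_j(\bar w^s)$. Thus $r_j=\bar w_j$ for $0\le j\le H_s$.

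Let $v$ be the leftmost point of the lift of $\Sigma_s$ with $\phi_j(v)\ge\tau_j$ for all $j$. These inequalities are strict: by (7), an equality would persist at all later times, which the slopes forbid.

By minimality and admissibility, there are arbitrarily large $m$, with integers $k$, such that $w^s<f^{-m}v+(k,0)\le\bar w^s$. By the choice of $v$, the shifted tent $\tau^m_j=\tau_{j-m}+k$ satisfies
$$\tau^m_j<\bar w_j\ \text{ for all }j,\qquad \tau^m_j>w_j\ \text{ for some }j.$$
Since $k\le\bar w_m-\phi(v)$, comparing slopes and using (8) gives an integer $c'$, independent of $m$, $P$ and the stretch lengths, such that
$$\tau^m_j<\min(r_j,w_j)\quad\text{when }|j-m|\ge c'\text{ and }0\le m\le H_s.$$

Choose two such shifts, $m>c'$ and $m'>m+n_s+2c'$, and put $H_s=m'+c'$. Both tents then lie strictly to the left of $r$ at all times. They exceed $w$ at times $i$ and $i'$ respectively, where $0<i<i'<H_s$ and $i'-i>n_s+2$.

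Do this for every $s$. Let $\ell_j$ be the maximum of all the chosen tents, together with the relevant $w_j$ when $j$ lies in one of the intervals $[i,i']$. Then $\ell<r$. At each $j$ the maximum is attained by a left wall that is at most $\ell$ at times $j\pm1$, because $w$ does not attain it at $i$ or $i'$. So $\ell$ satisfies (7).

**Conclusion.** As $P\to\infty$, (8) shows that $r_0-\ell_0$, $r_n-\ell_n$ and $r_n-g^n(r_0)$ tend to infinity. Thus Lemma 3 applies and gives (a).

On $\sigma$ we have $w_j\le\phi_j\le\bar w_j$ for $i\le j\le i'$. We also have
$$\phi_i\ge\tau^m_i>w_i,\qquad \phi_{H_s+2}\le r_{H_s+2}<\bar w_{H_s+2},$$
the last because the descent leaving $\Sigma_s$ is strict. An orbit satisfying these conditions is therefore neither that of $w^s$ nor that of $\bar w^s$. By the twist condition, two distinct orbits cross whenever their abscissae agree. Hence $w_j<\phi_j<\bar w_j$ for $i<j<i'$.

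The orbit segments satisfying these conditions form a compact set independent of $P$. This gives the margin in (b). ∎

## 4. Along a chain

For a circle $T$ and a point $y\in T$, define two families.

- $\mathcal N(T,\delta,\eta)$ consists of the paths of diameter at least $\delta$ that come within $\eta$ of $T$.
- $\mathcal C(T,y,\delta,\rho)$ consists of the paths in the ball $B(y,\delta)$ whose ends lie on opposite sides of $T$, at distance at least $\rho$ from $T$.

Note that $\mathcal C(T,y,\delta,\rho)\subset\mathcal N(T,\rho,\eta)$ for every $\eta>0$.

In this section $T$ is an inner circle, and $S(T)$ crosses the next circle $T^*$ at $Sx$. The gate $Q$ is a small disc centred at $x$. Recall that $f|T$ is conjugate to an irrational rotation.

**Lemma 5.** *For all $\delta,\delta'>0$ there are $\eta,\rho>0$ with $\mathcal N(T,\delta,\eta)\to\mathcal C(T^*,Sx,\delta',\rho)$.*

*Proof.* Choose $d\in(0,1)$ so that paths of diameter at least $\delta$ lying close enough to $T$ have width at least $d$.

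Take disjoint circles $T^{--}<T^-<T<T^+<T^{++}$, and let $\eta$ be less than the distance from $T$ to $T^\pm$. A path of $\mathcal N(T,\delta,\eta)$ either stays between the two outer circles, or crosses the band between $T^+$ and $T^{++}$, or crosses the band between $T^-$ and $T^{--}$. So after a bounded number of iterations it has a subpath of width at least $d$ between the outer circles. These circles may be taken as close to $T$ as we wish.

By the conjugacy, there is an open arc $J\ni x$ of $T$, depending only on $d$, with the following property. For every $n'$ there is $n''$ such that each arc of $T$ of width $d$ has an iterate of order in $[n',n'']$ that covers $J$.

Choose a closed arc $J'\subset J\cap\operatorname{int}Q$ whose $S$-image lies in $B(Sx,\delta')$ and has its ends strictly on opposite sides of $T^*$. Let $\rho$ be less than their distances to $T^*$. Any path that is close enough to $T$ and spans the abscissae of $J'$ has a subpath in $Q$ whose $S$-image belongs to $\mathcal C(T^*,Sx,\delta',\rho)$.

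Now choose $n'$ above the threshold and with $\kappa^{n'}$ small, then choose $n''$. Finally choose the four circles so close to $T$ that orbits between them track orbits on $T$ for $n''$ steps. ∎

The next lemma is the only place where we use $\kappa\mu<1$.

**Lemma 6.** *Suppose that $T^*$ is the lower boundary of a Birkhoff zone, and let $y\in T$. There is $\delta>0$ such that, for every $\rho>0$, we have $\mathcal C(T,y,\delta,\rho)\to\mathcal F(S(Q),N)$ for some $N$.*

*Proof.* Choose an arc $[p,q]\subset T\cap\operatorname{int}Q$ with $Sp$ above $T^*$ and $Sq$ below it. Let $c$ be its first point, starting from $p$, with $Sc\in T^*$. Fix $p'\in(p,c)$.

By the conjugacy there is a small $\delta>0$ such that, for infinitely many $n$, $f^n$ maps the arc of $T$ over the abscissae of $B=\overline B(y,2\delta)$ into $[p,p']$.

Given $\rho$, choose circles $T^-<T<T^+$ disjoint from $T$ and within vertical distance $\rho/2$ of it. Take them so close that the box between them over $[p,q]$ lies in $Q$, and $S$ maps the side of this box through $q$ below $T^*$.

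*Case 1: $Sp''$ is fast at some time, for some $p''\in[p,c]$.* Each path of the family crosses the band between $T$ and $T^+$. For one large $n$, the opponent's path $\tilde\gamma$ therefore has a subpath near this band that spans the abscissae of $[p'',q]$. If $T^+$ is close enough to $T$, the $S$-image of this subpath runs from a fast point to a point below $T^*$, as required.

*Case 2: no point of $S[p,c]$ is ever fast.* Fix a large $n$ from the infinite set above. The path $f^{-n}\tilde\gamma$ is within $O((\kappa\mu)^n)$ of $\gamma$. So it lies in $B$ and crosses from $T^-$ to $T^+$.

Suppose that $q$ is to the right of $p$, and take a subpath crossing the band from $T$ to $T^+$. (Otherwise use $T^-$.) Its $n$-th image is a subpath of $\tilde\gamma$. This image starts on $[p,p']$, never goes to the left of $p$ by (6), and ends to the right of $q$ because $n$ is large. It therefore has an initial part $\sigma\subset Q$ that ends when its $S$-image first meets $T^*$.

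Apply $S$ to the arc of $T$ from $c$ to the start of $\sigma$, followed by $\sigma$. The result is an arch over $T^*$. One foot is $Sc$. The other foot, like all of $S\sigma$, lies in $Y=S(Q\cap f^nB)$. This compact set does not contain $Sc$ and does not depend on $\gamma$ or $\tilde\gamma$.

Choose points $u_\pm$ of the zone just to the left and right of $Sc$. Take them so close and so low that the arc of $T^*$ between their abscissae misses $Y$, and the segments from $T^*$ to $u_\pm$ miss $Y\cup S[p,c]$. Each of our arches passes over $u_-$ or $u_+$. By (F), it contains a point that is fast at a time $N$ independent of the arch. In the present case that point must lie on $S\sigma$. ∎

## 5. Across a gap

**Lemma 7.** *Let the gate $Q$ be a disc centred at $x=x_{i_k+1}$. There is $\delta>0$, depending only on $Q$, such that for all $X,N,\eta$ finitely many moves lead from $\mathcal F(X,N)$, for the first zone of the $k$-th gap, to $\mathcal N(T_{i_k+2},\delta,\eta)$.*

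*The gates are neighbourhoods of certain lobes, determined by the gap alone, followed by $Q$. Each Birkhoff zone is crossed in one move. The survivors of that move satisfy Proposition 4(b), and $P$ may be taken arbitrarily large after the margin is fixed.*

*Proof.* First suppose that the opponent always plays $\tilde\gamma=f^n\gamma$.

Call a circle $\Upsilon$ *bridged* if there are a compact set $Y$ and an arch $A\subset Y$ over $\Upsilon$ with this property: for every open set $V$ meeting $A$, we can reach the family of paths in $Y$ from $\Upsilon$ to $V$.

If the lower boundary of a Birkhoff zone is bridged, then $A$ contains a fast point by (F). So we can reach a family $\mathcal F$ for that zone, and Proposition 4 applies. In the first zone it applies by hypothesis. Going upward, we show that every circle inside the gap is bridged.

Let $D$ be the lobe of $\Upsilon$. In the region on or below $\Upsilon$, the set $D\setminus\beta$ is relatively open and has relative boundary $\beta$. This gives:

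**(L)** *A path in this region that starts outside $D\setminus\beta$ and ends in $(D\setminus\beta)\cap S^{-1}V$ has a subpath in $D$ whose $S$-image runs from $\Upsilon$ to $V$.*

*Leaving a Birkhoff zone.* Suppose that its upper boundary $T'\le\Upsilon$ meets $D\setminus\beta$. Let $J$ be a component of $T'\cap(D\setminus\beta)$. The ends of $J$ lie on $\beta$, so $A=S(\overline J)$ is an arch over $\Upsilon$. Proposition 4 provides paths that end arbitrarily near any point of $J$ and are too wide to lie in $D$. By (L), $\Upsilon$ is bridged, with $Y=S(D)$. In particular $T'$ itself is bridged, with $A=S(\alpha)$.

*Crossing a resonance.* Let its boundaries be $\Upsilon^-\le\Upsilon^+$, with lobes $D^\pm$. We have just bridged $\Upsilon^-$, with $Y=S(D^-)$ and $A=S(\alpha^-)$. There are three cases.

- If $\Upsilon^-$ meets $D^+\setminus\beta^+$, the preceding paragraph bridges $\Upsilon^+$ directly.
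- If $A$ has a point above $\Upsilon^+$, a subarc of $A$ is an arch over $\Upsilon^+$. It bridges $\Upsilon^+$ with no further move.
- Otherwise $Y$ lies in the closed resonance. Given $V$ meeting $S(\alpha^+)$, choose an interior point $y$ of $\alpha^+$ with $Sy\in V$. Take a descent, of arbitrarily large length $n$, from a point that $A$ passes over to a point just below $y$. Lemma 3 gives a point of $A$ whose $n$-th image is near $y$. Let $V'$ be a small neighbourhood of this point of $A$. Then (L) applies to the $n$-th images of the paths in $Y$ from $\Upsilon^-$ to $V'$. So $\Upsilon^+$ is bridged.

*Leaving the gap.* In the last zone, Proposition 4 gives wide paths that end near $x$. Take their final parts in the concentric disc $Q'$ of half the radius of $Q$. Their $S$-images end arbitrarily near $Sx\in T_{i_k+2}$ and have diameter greater than $\delta=\frac12\operatorname{dist}(Sx,S\partial Q')$.

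*Errors.* The moves were specified from the last to the first. Each has a single duration $n$, which can be made arbitrarily large without changing the later moves. Choose it so large that an error of size $\kappa^n$ remains negligible through all the later moves.

Against an arbitrary opponent, select the parameter intervals that the error-free game would select. The actual paths stay uniformly close to the error-free ones. They therefore remain in the gates, keep half of each margin, and finish in $\mathcal N(T_{i_k+2},\delta,\eta)$. ∎

## 6. Proof of the Theorem and the Addendum

**The Aubry–Mather sets.** By (6), the rotation number $\omega$ of a prescribed set $\Sigma$ lies in the closed rotation interval of a Birkhoff zone of its gap. If it lies in the open interval, Proposition 4 handles $\Sigma$ with any admissible pair.

If $\omega$ is an endpoint, let $n$ be the prescribed length. Follow instead a set whose rotation number is in the open interval and within $1/n$ of $\omega$, using a pair $w'$, $w'+(1,0)$. At the start of the time interval, choose $w\in\Sigma$ with $3\le\phi(w')-\phi(w)<4$. Over $n$ steps this difference changes by at most 3. So (2) holds for $w$ and $w+(8,0)$.

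In a gap of type (A6′) we meet the zones in increasing order. For a list in another order only the Theorem is claimed. It follows by reordering the list, using the largest $n^k_s$ for every set, and taking the lifts $w,\bar w$ far enough apart.

**Gates and thresholds.** Take a disc gate $Q_i$ centred at each $x_i$, and insert the lobe gates of Lemma 7. Proposition 1 gives thresholds and constants $C_m$. They remain valid if we shrink gates or raise thresholds. We shall take

- $N_i=t_{m+1}-b_m$ if the $m$-th move goes through $Q_i$;
- $N_{i_k}=t_m+b_m$ if the $m$-th move is the first in the $k$-th gap.

Here $b_m$ is chosen so that $C_m\lambda^{b_m}<\epsilon_i/2$ for the one or two indices $i$ concerned.

In the first case, $f^{n_m}p_m$ is within $\kappa^{n_m}$ of $Q_i$. In the second, $p_m\in S(Q_{i_k-1})$. Shrink the discs and raise the thresholds so that $n_m>2b_m$, and so that $f^{n_m-b_m}p_m$, respectively $f^{b_m}p_m$, must lie within $\epsilon_i/2$ of the circle $T_i$ concerned. Then the $N_i$ increase, and (3) implies (1).

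**Strategies.** Consider a chain $T_a,\dots,T_b$. Lemma 7, for the gate $Q_a$, fixes a number $\delta$. Apply Lemma 5 successively at $T_{a+1},\dots,T_{b-2}$, starting with this $\delta$ and using $\mathcal C\subset\mathcal N$. In the last application, take for $\delta'$ the number that Lemma 6 provides at $T_{b-1}$. Then apply Lemma 6. For some $\eta$ and $N$ we obtain
$$\mathcal N(T_{a+1},\delta,\eta)\to\cdots\to\mathcal F(S(Q_{b-1}),N).$$

These choices are made separately for each chain. Lemma 7 now joins the last family of each chain to the first family of the next. In each Birkhoff zone take $P>b_m$, where $b_m$ is defined, and so large that an error $C_m\lambda^P$ changes $\phi$ by less than the margin.

We have built a bi-infinite sequence $\mathcal A_m\to\mathcal A_{m+1}$. The orbit given by Proposition 1 satisfies (1). By (3) and Proposition 4(b), it also satisfies (2), with the pairs stated in the Addendum. ∎
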